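\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Positivity and Exact Resummation of the Vacuum Energy in FLRW Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum to all orders the expansion of the renormalized vacuum energy of a free scalar field in flat FLRW spacetimes in powers of the background $Q=a^2[(1/6-\xi)R-m^2]$. The energy density is built from the field variance, its time derivative and the comoving energy. We prove that every ultraviolet finite order of these three quantities is an integral of past values of $Q$ against a nonnegative kernel. This gives a comparison principle between expansion histories, under which de Sitter spacetime is extremal at every order, with sharp constants. As applications we obtain two-sided bounds on all higher order corrections in perturbed de Sitter spacetime, and an explicit bound of the form $H_I^2H^2$ for histories running from inflation at the rate $H_I$ to the present.
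\end{abstract}

\section{Introduction}

About seventy per cent of the energy in the universe is dark energy, with a density of order $H_0^2M_{\rm pl}^2$. Here $H_0$ is the Hubble constant and $M_{\rm pl}=1/\sqrt{8\pi G}$. It has long been asked whether this is the energy of the quantum vacuum \cite{Weinberg}. The local part of the vacuum energy is fixed by renormalization conditions. The nonlocal part is a prediction of the theory, and it depends on the whole past expansion.

Ydri and Bouchareb \cite{YB}, following the treatment of the Casimir effect in \cite{Graham}, rewrote a scalar field in an FLRW universe as a flat space field in the background $\sigma=(\xi-1/6)a^2R$. They renormalized the vacuum energy through second order in $\sigma$. From the tadpole and a sharp cutoff $\Lambda_0$ they estimated a density $\sim H_0^2\Lambda_0^2$. The higher orders were left open, although the expansion parameter $1-6\xi$ is generally not small.

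The lowest orders are also known from \cite{DU,HW}, and they were used to study perturbations of de Sitter spacetime in \cite{PRV}. Exact results exist for de Sitter spacetime \cite{BD} and for a succession of eras of constant deceleration \cite{GPP,GPW}. For general histories the mode functions can be expanded in a convergent series \cite{Baacke,PS,MPS}. The closest work is that of Pinamonti and Siemssen \cite{PS} and of Meda, Pinamonti and Siemssen \cite{MPS}. They isolate the logarithmic first order term and bound the rest on finite time intervals by norm estimates, which do not give its sign or sharp constants. Position space evolution equations for the equal time correlators appear in \cite{GS}. More recently, trace identities have given sharp bounds on logarithmic moments of the final particle spectrum \cite{AS}, and a one-loop triangle correlator has been shown to be completely monotone in its squared energies \cite{HMY}. To our knowledge, no all-order positivity or comparison theorem for the renormalized expectation values at finite time is known.

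In this article we prove such a theorem. The steps are as follows:
\begin{itemize}
\item[1)] We write the squared mode function as a sine transform. This is in the spirit of Marchenko's transformation operator \cite{Marchenko}, but applied to the square of the mode function.
\item[2)] We show that its kernel solves three first order transport equations whose couplings are nonnegative when $Q\geq0$.
\item[3)] We iterate these equations. Every ultraviolet finite order then has a nonnegative kernel, and a zero momentum solution bounds the whole sum (Theorem \ref{main}).
\item[4)] We evaluate the kernels on de Sitter spacetime, which gives the best possible bound at every order (Theorem \ref{ds}).
\item[5)] We apply the result to the backgrounds of \cite{YB} and to histories that include inflation, radiation and matter.
\end{itemize}

\section{The Main Result}

We consider a real scalar field $\phi$ of mass $m$ and curvature coupling $\xi$ on
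\begin{equation}
ds^2=a^2(\eta)(-d\eta^2+d\vec x^{\,2}),\qquad \eta<\eta_+ .
\end{equation}
Primes denote $\partial_\eta$ and dots denote cosmic time derivatives. We write $\cH=a'/a=aH$, $R=6a''/a^3$ and $\kappa=1-6\xi$. The comoving field $\chi=a\phi$ obeys
\begin{equation}
\chi''-\nabla^2\chi=Q\chi,\qquad Q=\kappa\frac{a''}{a}-m^2a^2 .
\end{equation}
For $m=0$ we have $Q=-\sigma$. We assume that $Q$ is smooth and that, as $\eta\to-\infty$,
\begin{equation}\label{A}
\limsup\,\eta^2|Q|<2,\qquad \partial_\eta^iQ=O(|\eta|^{-2-i})\quad(i\geq1).
\end{equation}
There is no restriction on the size or sign of $Q$ at later times. Condition (\ref{A}) holds for a de Sitter past of rate $H_I$ when $0<12\xi+m^2/H_I^2<4$. For $m=0$ it holds for every $\xi$ if the universe starts with a radiation era, in which case we extend $Q$ by zero to the past.

The state is the in-vacuum, which in these two cases is the Bunch--Davies state and the conformal vacuum. Its modes are $f/\sqrt{2k}$, where $f''+k^2f=Qf$ and $f\sim e^{-ik\eta}$ in the far past. Put
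\[
v=f'+ikf,\qquad g=|f|^2,\qquad P=|v|^2 .
\]
Then $v'=ikv+Qf$, and the Wronskian condition gives $|f'|^2+k^2g=P+2k^2$. Hence
\begin{equation}\label{ode}
g''=2P-4k^2(g-1)+2Qg,\qquad P'=Qg' .
\end{equation}
After the flat space values are removed, the regulated variance $\langle\chi^2\rangle$ and comoving energy $\frac12\langle\chi'^2+(\nabla\chi)^2\rangle$ are
\begin{equation}\label{reg}
F_\epsilon=\frac1{4\pi^2}\int_0^\infty k\,(g-1)\,e^{-2\epsilon k}dk,\qquad
E_\epsilon=\frac1{8\pi^2}\int_0^\infty k\,P\,e^{-2\epsilon k}dk .
\end{equation}
We renormalize at a physical scale $\mu$ by setting
\begin{equation}\label{ren}
F=\lim_{\epsilon\to0}\Big[F_\epsilon+\frac{Q}{8\pi^2}\ln(a\mu\epsilon)\Big],\qquad
E=\lim_{\epsilon\to0}\Big[E_\epsilon+\frac{Q^2}{32\pi^2}\ln(a\mu\epsilon)\Big].
\end{equation}
The covariantly renormalized energy density $\rho$ is then
\begin{equation}\label{rho}
a^4(\rho-\rho_{\rm loc})=E+\frac12\big(m^2a^2+\kappa\cH^2\big)F-\frac\kappa2\,\cH F',
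\end{equation}
\begin{equation}\label{loc}
\rho_{\rm loc}=\frac{H^4}{960\pi^2}+c_0m^4+c_1m^2H^2+c_2\big(2H\ddot H+6H^2\dot H-\dot H^2\big).
\end{equation}
The constants $c_i$ renormalize the cosmological constant, Newton's constant and the $R^2$ coupling. This reduction is standard, and we verify it after Theorem \ref{main}. The problem is to compute $F$ and $E$.

\paragraph{The recursion.}
The first order term of $g$ is $k^{-1}\int_0^\infty Q(\eta-y)\sin2ky\,dy$. Its kernel oscillates, so there is no positivity mode by mode. We look instead at the variable $y\geq0$ conjugate to $2k$, and consider the system
\begin{equation}\label{system}
(\partial_\eta+\partial_y)W=A,\qquad \partial_\eta A=2QW+C,\qquad (\partial_\eta-\partial_y)C=2QA,
\end{equation}
with the boundary condition $W(\eta,0)=Q(\eta)$. Only $W$ enters the half line at $y=0$, so no other boundary condition is needed.

We solve (\ref{system}) by iteration along characteristics. Put $W_1(\eta,y)=Q(\eta-y)$ and $A_1=C_1=0$. For $n\geq2$ put
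\begin{align}
C_n(\eta,y)&=2\int_0^\infty (QA_{n-1})(\eta-s,y+s)\,ds,\nonumber\\
A_n(\eta,y)&=\int_0^\infty (2QW_{n-1}+C_n)(\eta-s,y)\,ds,\label{rec}\\
W_n(\eta,y)&=\int_0^y A_n(\eta-s,y-s)\,ds .\nonumber
\end{align}
The time derivative of $W_n$ involves no derivative of $Q$:
\begin{equation}\label{Wp}
W_n'(\eta,y)=\int_0^y(2QW_{n-1}+C_n)(\eta-s,y-s)\,ds\qquad(n\geq2).
\end{equation}
For $n\geq2$ we define
\begin{equation}\label{Fn}
F_n(\eta)=\frac1{8\pi^2}\int_0^\infty W_n(\eta,y)\frac{dy}{y},\qquad
E_{n+1}(\eta)=\frac12\int_{-\infty}^\eta Q(s)F_n'(s)\,ds .
\end{equation}
All coefficients in (\ref{rec})--(\ref{Fn}) are nonnegative. For example,
\begin{equation}\label{F2}
F_2=\frac1{4\pi^2}\int_0^\infty ds_2\int_0^{s_2}ds_1\,Q(\eta-s_1)Q(\eta-s_2)\ln\frac{s_2}{s_2-s_1}.
\end{equation}

\paragraph{Convergence.}
If $u''=Qu$, then $(u^2,2uu',2u'^2)$ solves the three equations (\ref{system}). This suggests the following bound.

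\begin{lemma}
Let $\eta_0\geq-\infty$, and suppose that $Q=0$ for $\eta\leq\eta_0$ if $\eta_0$ is finite. Let $h\geq0$ be nondecreasing and zero for $\eta\leq\eta_0$. Suppose that on $(\eta_0,\eta_+)$
\[
u>0,\qquad u'\geq0,\qquad u''\geq|Q|u,\qquad |Q|\leq hu^2 .
\]
Then
\begin{align}
\sum_{n\geq2}|W_n(\eta,y)|&\leq h(\eta-y)\big[u^2(\eta)-u^2(\eta-y)\big],\label{b1}\\
\sum_{n\geq2}|W_n'(\eta,y)|&\leq h(\eta-y)\big[(u^2)'(\eta)-(u^2)'(\eta-y)\big],\label{b2}
\end{align}
where the right sides are read as zero for $\eta-y\leq\eta_0$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that
\begin{gather*}
\sum_{j\leq n}|W_j|\leq h(\eta-y)\,u^2(\eta),\qquad
\sum_{j\leq n}|A_j|\leq h(\eta-y)\,(u^2)'(\eta),\\
\sum_{j\leq n}|C_j|\leq 2h(\eta-y)\,u'(\eta)^2 .
\end{gather*}
This is clear for $n=1$. Assume it for $n-1$. In each integral of (\ref{rec}) the argument of $h$ is at most $\eta-y$, so $h(\eta-y)$ can be taken outside.

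The bound on $C$ follows from $4|Q|uu'\leq(2u'^2)'$. The bound on $A$ then follows from $2|Q|u^2+2u'^2\leq(u^2)''$. Integrating the bound on $A$ gives (\ref{b1}) for the partial sum. Adding $|W_1|\leq h(\eta-y)u^2(\eta-y)$ closes the induction. Finally, (\ref{b2}) follows from (\ref{Wp}) and $2|Q|u^2+2u'^2\leq(u^2)''$.
\end{proof}

Under (\ref{A}) there is a continuous $\bar Q\geq|Q|$ that equals $\lambda/\eta^2$ in the far past, with $0<\lambda<2$. Write $\lambda=p(p+1)$ with $0<p<1$. Let $u$ solve $u''=\bar Qu$ with $u=|\eta|^{-p}$ in the far past, and let $h(s)=\sup_{\eta\leq s}\bar Q/u^2$. The Lemma applies, and $h(s)=\lambda|s|^{2p-2}$ in the far past.

The right sides of (\ref{b1}) and (\ref{b2}) are therefore $O(y)$ at small $y$ and $O(y^{2p-2})$ at large $y$, locally uniformly in $\eta$. It follows that $\sum|F_n|$ and $\sum|F_n'|$ converge, and that we may differentiate under the sum and the integral. By scaling, $\sum|F_n'|=O(|\eta|^{-3})$ in the far past, so $\sum|E_n|$ converges as well.

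\paragraph{Identification with the mode integrals.}
Suppose first that $Q$ vanishes before a finite time $\eta_0$. The sums $W,A,C$ of the series (\ref{rec}) are then continuous and vanish for $y\geq\eta-\eta_0$. They satisfy (\ref{system}) along characteristics. Their transforms $\hat W=\int_0^\infty We^{2iky}dy$, $\hat A$ and $\hat C$ therefore obey
\begin{gather}
\hat W'=2ik\hat W+\hat A+Q,\qquad \hat A'=2Q\hat W+\hat C,\nonumber\\
\hat C'=-2ik\hat C+2Q\hat A-C(\eta,0).\label{hat}
\end{gather}
The boundary value $C(\eta,0)$ is real, so it drops out of the imaginary part of the last equation. Define
\[
\tilde g=1+\frac{{\rm Im}\,\hat W}{k},\qquad \tilde P={\rm Re}\,\hat A+\frac{{\rm Im}\,\hat C}{2k}.
\]
From (\ref{hat}) we find
\begin{align*}
\tilde g'&=2\,{\rm Re}\,\hat W+k^{-1}{\rm Im}\,\hat A,\\
\tilde g''&=-4k\,{\rm Im}\,\hat W+2\,{\rm Re}\,\hat A+2Q+k^{-1}\big(2Q\,{\rm Im}\,\hat W+{\rm Im}\,\hat C\big)\\
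&=2\tilde P-4k^2(\tilde g-1)+2Q\tilde g,\\
\tilde P'&=2Q\,{\rm Re}\,\hat W+k^{-1}Q\,{\rm Im}\,\hat A=Q\tilde g' .
\end{align*}
These are the equations (\ref{ode}). Also $\tilde g=1$ and $\tilde P=0$ before $\eta_0$. By uniqueness $\tilde g=g$ and $\tilde P=P$. In particular
\begin{equation}\label{sine}
|f|^2=1+\frac1k\int_0^\infty W(\eta,y)\sin2ky\,dy .
\end{equation}
Inserting this in (\ref{reg}) and using $P'=Qg'$, we get
\begin{equation}\label{abel}
F_\epsilon=\frac1{8\pi^2}\int_0^\infty\frac{y\,W(\eta,y)}{y^2+\epsilon^2}\,dy,\qquad
E_\epsilon=\frac12\int_{-\infty}^\eta QF_\epsilon'\,ds .
\end{equation}

Now let $Q$ be any background satisfying (\ref{A}). Put $Q_j=\theta(\eta/j)Q$, where $\theta$ is smooth, $0\leq\theta\leq1$, $\theta=0$ below $-2$ and $\theta=1$ above $-1$. Then $|Q_j|\leq|Q|$, and $Q_j'=O(|\eta|^{-3})$ uniformly in $j$. We apply (\ref{abel}) to $Q_j$ and let $j\to\infty$.

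On the right sides, and in the derivative of the first, the bounds (\ref{b1}) and (\ref{b2}) give dominated convergence. The same bounds show that the right sides tend to zero as $\epsilon\to\infty$, uniformly in $j$.

On the left sides, $Q_j\to Q$ in $L^1(-\infty,\eta)$. By the Volterra equation for $f$, the functions $f$ and $v$ converge for each $k>0$ and are uniformly bounded for $k\geq\delta>0$. Small momenta are controlled by $g,P\geq0$:
\[
\int_0^\delta k\,(g+P)\,dk\leq e^2\Big[\frac{\delta^2}4+4\pi^2F_{\epsilon}+8\pi^2E_{\epsilon}\Big]_{\epsilon=1/\delta}.
\]
This tends to zero with $\delta$, uniformly in $j$. Since $|g'|\leq2|f||v|\leq g+P$, the same is true for the integral of $k|g'|$. Thus (\ref{abel}) holds for $Q$, and $F_\epsilon'$ is the regulated integral of $g'$.

It remains to remove the regulator. Since $y/(y^2+\epsilon^2)\leq1/y$, the terms with $n\geq2$ converge to (\ref{Fn}) by dominated convergence. For $n=1$, integration by parts gives
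\[
\int_0^\infty\frac{y\,Q(\eta-y)}{y^2+\epsilon^2}\,dy=-Q\ln\epsilon+\frac12\int_0^\infty Q'(\eta-y)\ln(y^2+\epsilon^2)\,dy .
\]
The last term tends to $L(\eta)=\int_0^\infty Q'(\eta-y)\ln y\,dy$, and its derivative tends to $L'$. The corresponding part of $E_\epsilon$ is
\[
-\frac{Q^2\ln\epsilon}{32\pi^2}+\frac1{16\pi^2}\int_{-\infty}^\eta QL'\,ds+o(1).
\]
The divergences are exactly those subtracted in (\ref{ren}). After one more integration by parts, the finite parts are
\begin{align}
F_1&=\frac1{8\pi^2}\int_0^\infty Q'(\eta-y)\ln(a\mu y)\,dy,\label{F1}\\
E_2&=\frac1{32\pi^2}\int_0^\infty\!\!\int_0^\infty Q'(\eta-y)Q'(\eta-z)\ln\frac{a\mu\,yz}{|y-z|}\,dy\,dz,\label{E2}
\end{align}
with $a=a(\eta)$. These lowest orders are of the known form \cite{DU,HW,MPS}. They satisfy
\begin{equation}\label{E2p}
E_2'=\frac12QF_1'-\frac{Q^2\cH}{32\pi^2}.
\end{equation}
We have proved the following.

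\begin{theorem}\label{main}
Assume (\ref{A}). Then
\begin{equation}
F=F_1+\cF,\quad \cF=\sum_{n\geq2}F_n,\qquad E=E_2+\cE,\quad \cE=\sum_{n\geq3}E_n,
\end{equation}
with the terms given by (\ref{Fn}), (\ref{F1}) and (\ref{E2}). The series for $\cF$, $\cF'$ and $\cE$ converge absolutely.

Let $X_n$ be any of $F_n$ or $F_n'$ with $n\geq2$, or $E_n$ with $n\geq3$. Then $X_n$ is the integral of $Q(\eta_1)\cdots Q(\eta_n)$ over $\eta_i\leq\eta$ against a nonnegative measure that does not depend on $Q$. Consequently, for two backgrounds compared at all times up to $\eta$,
\begin{align}
|Q|\leq\bar Q\ &\Longrightarrow\ |X_n[Q]|\leq X_n[\bar Q],\nonumber\\
0\leq Q\leq\bar Q\ &\Longrightarrow\ 0\leq X_n[Q]\leq X_n[\bar Q].\label{compare}
\end{align}
\end{theorem}

The comparison needs no assumption on the derivatives of $\bar Q-Q$. One consequence concerns particle creation. If $Q$ has compact support, then afterwards $P=4k^2|\beta_k|^2$, where $\beta_k$ is the Bogoliubov coefficient. For $Q\geq0$ we obtain
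\begin{equation}
\frac1{2\pi^2}\int_0^\infty k^3|\beta_k|^2dk\geq E_2 .
\end{equation}
Thus the Born approximation \cite{ZS} is a lower bound on the energy of the created particles, however strong the background.

\paragraph{The local terms.}
We now verify (\ref{rho}) and (\ref{loc}). Substituting $\phi=\chi/a$ in the classical energy density gives the right side of (\ref{rho}), which we call $X$, with unrenormalized $E$ and $F$. Covariant point splitting is equivalent to adiabatic subtraction \cite{adiabatic}. The subtracted terms depend only on $k/a$, the mass, and $H$ and its derivatives. They therefore differ from (\ref{ren}) by a polynomial $\rho_{\rm loc}$ in $m^2,H,\dot H,\ddot H$. Likewise $\langle\phi^2\rangle$ differs from $\Phi=F/a^2$ by multiples of $m^2$ and $R$.

The polynomial is fixed by conservation, $(a^4\rho)'=-a^4\cH\langle T\rangle$, and by the known trace (see e.g.\ \cite{MPS})
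\[
\langle T\rangle=-\frac\kappa2\Box\Phi-m^2\Phi+\frac{Q^2}{32\pi^2a^4}-\frac{H^2(H^2+\dot H)}{240\pi^2}+b_0m^4+b_1m^2R+b_2\Box R,
\]
where the $b_i$ are renormalization constants. By (\ref{Fn}) and (\ref{E2p}), $E'=\frac12QF'-Q^2\cH/32\pi^2$. Using $Q=\kappa(\cH'+\cH^2)-m^2a^2$ and $a^4\Box\Phi=-F''+2(\cH F)'$, we find
\[
X'=-a^4\cH\Big[-\frac\kappa2\Box\Phi-m^2\Phi+\frac{Q^2}{32\pi^2a^4}\Big].
\]
The remaining four terms of the trace integrate to the four terms of (\ref{loc}). An integration constant would add a multiple of $a^{-4}$, which is not such a polynomial.

\paragraph{The extremal background.}
Fix $\eta_*$, put $x=\eta_*-\eta>0$, and take $Q=\lambda/x^2$ with $|\lambda|<2$. This is de Sitter spacetime, $a=1/Hx$, with $\lambda=2\kappa-m^2/H^2$. The result of Bunch and Davies \cite{BD} is
\[
\langle\phi^2\rangle=-\frac{\lambda H^2}{16\pi^2}\Big[\psi\big(\tfrac32+\nu\big)+\psi\big(\tfrac32-\nu\big)\Big]+\cdots,\qquad \nu^2=\lambda+\tfrac14 .
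\]
Here $\psi$ is the digamma function, and the omitted terms are affine in $\lambda$ at fixed $m$ and $H$. The partial fraction expansion of $\psi$ gives
\begin{equation}\label{S}
S(\lambda):=\lambda\Big[1-2\gamma-\psi\big(\tfrac32+\nu\big)-\psi\big(\tfrac32-\nu\big)\Big]=\sum_{n\geq2}z_n\lambda^n,
\end{equation}
where $\gamma$ is Euler's constant and
\begin{equation}
z_n=\sum_{l\geq1}\frac{2l+1}{[l(l+1)]^n}.
\end{equation}
By Theorem \ref{main}, $F=\sum F_n$ is a convergent power series in $\lambda$. Comparing coefficients gives $F_n=z_n\lambda^n/16\pi^2x^2$ for $n\geq2$. As a check, direct integration of (\ref{F2}) gives $z_2=1$. We obtain $F_n'$ by differentiation and $E_{n+1}$ from (\ref{Fn}). Then (\ref{compare}) yields our second result.

\begin{theorem}\label{ds}
Assume (\ref{A}), and let $|Q|\leq\lambda/x^2$ with $\lambda<2$ at all times up to $\eta<\eta_*$. Then for every $n\geq2$
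\begin{equation}\label{sharp}
|F_n|\leq\frac{z_n\lambda^n}{16\pi^2x^2},\qquad
|F_n'|\leq\frac{z_n\lambda^n}{8\pi^2x^3},\qquad
|E_{n+1}|\leq\frac{z_n\lambda^{n+1}}{64\pi^2x^4}.
\end{equation}
De Sitter spacetime attains all these bounds at once. If also $Q\geq\lambda_-/x^2$ with $\lambda_-\geq0$, then $F_n$, $F_n'$ and $E_{n+1}$ are at least the same expressions with $\lambda_-$ in place of $\lambda$.
\end{theorem}

Summing (\ref{sharp}) over the omitted orders gives the optimal error bound for any truncation of $\cF$, $\cF'$ or $\cE$ in this class of backgrounds. Since $z_n\sim3\cdot2^{-n}$, the constant $2$ in (\ref{A}) cannot be increased.

We can also find the exact range of the expansion used in \cite{YB}. Let $m=0$, and take any history with $R\geq0$ that is exactly de Sitter in the far past. Then the series for $F$ in powers of $1-6\xi$ has radius of convergence exactly one, at every time. It converges for $|\kappa|<1$ by Theorem \ref{main}. At $\kappa=1$ its terms do not tend to zero during the de Sitter stage, and they cannot decrease afterwards because $F_n'\geq0$.

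\section{Phenomenological Application}

From now on $m=0$. We split the energy density as $\rho=\rho_{\rm loc}+\rho_2+\rho_>$, where
\begin{equation}\label{split}
a^4\rho_2=E_2+\frac\kappa2\big(\cH^2F_1-\cH F_1'\big),\qquad
a^4\rho_>=\cE+\frac\kappa2\big(\cH^2\cF-\cH\cF'\big).
\end{equation}
The term $\rho_2$ is of order $\kappa^2$, and $\rho_>$ contains all higher orders.

We begin with de Sitter spacetime, where $x=-\eta$ and $\lambda=2\kappa$. Equations (\ref{F1}) and (\ref{E2p}) give
\[
F_1=\frac{\lambda}{8\pi^2x^2}\Big(\ln\frac\mu H-1\Big),\qquad
E_2=\frac{\lambda^2}{32\pi^2x^4}\Big(\ln\frac\mu H-\frac54\Big).
\]
Hence $\rho_2=-\kappa^2H^4/32\pi^2$. The three terms of $\rho_>$ cancel by the equality case of (\ref{sharp}). We recover the known value $\rho=(1-30\kappa^2)H^4/960\pi^2$ \cite{BD}.

There is no term of order $H_0^2\Lambda_0^2$. In \cite{YB} such a term arises from cutting off the Fourier integral $\int p^2(\ln(p^2/\mu^2)-4)\sin p\eta\,dp$ sharply at $p=\Lambda$. It is the endpoint contribution, proportional to $\Lambda^2\cos\Lambda\eta$. With the damping factor $e^{-p/\Lambda}$ the same integral has a finite limit for $\eta\neq0$.

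Next we take the perturbed de Sitter universes of \cite{YB}, for which
\begin{equation}
a=-\frac{e^V}{H_0\eta},\qquad Q=\kappa\Big(\frac2{\eta^2}+{\cal V}\Big),\qquad {\cal V}=V''-\frac2\eta V'+V'^2 .
\end{equation}
Assume (\ref{A}), and let $|\eta^2{\cal V}|\leq\delta\leq2$ up to the time of observation. Suppose that $0\leq\kappa(2+\delta)<2$, and that the universe is expanding, so that $q=1-\eta V'>0$. Put $\lambda_\pm=\kappa(2\pm\delta)$ and $S_\pm=S(\lambda_\pm)$. Since $\cH=q/x$, Theorem \ref{ds} gives
\begin{equation}\label{enclosure}
\Big(\frac{\lambda_-}2+\kappa q^2\Big)S_--2\kappa qS_+\ \leq\ \frac{32\pi^2e^{4V}}{H_0^4}\,\rho_>\ \leq\ \Big(\frac{\lambda_+}2+\kappa q^2\Big)S_+-2\kappa qS_- .
\end{equation}
Together with the explicit term $\rho_2$, this encloses the exact vacuum energy to all orders in $V$ and $1-6\xi$. The interval shrinks to the exact value when $\delta\to0$ and $q\to1$.

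Finally we consider histories far from de Sitter spacetime, with $0\leq\xi\leq1/6$. Let $R=0$ up to a time $\eta_0$, and afterwards let
\begin{equation}\label{hist}
H>0,\qquad 0\leq R\leq12H^2 .
\end{equation}
This allows any smooth equation of state with $-1\leq w\leq1/3$. In particular it allows inflation followed by radiation, matter and dark energy. Put $H_I=H(\eta_0)$ and $N=\ln[a(\eta)/a(\eta_0)]$.

By (\ref{hist}), $H$ is nonincreasing, $a'$ is nondecreasing and $(a^2)''\leq6a'^2$. Also
\[
\cH(\eta)(\eta-\eta_0)=\int_0^N\frac{\cH(N)}{\cH(N')}\,dN'\leq\int_0^Ne^{N-N'}dN'\leq e^N .
\]
We apply the Lemma to the background $a''/a$, with $u=a$ and $h=2H_I^2$ after $\eta_0$. For $Q=\kappa a''/a$ the term of order $n\geq2$ acquires the factor $\kappa^n\leq\kappa^2$. The brackets in (\ref{b1}) and (\ref{b2}) are at most
\[
a^2\min(1,2\cH y)\qquad\hbox{and}\qquad 2aa'\min(1,3\cH y).
\]
Integrating against $dy/y$ up to $\eta-\eta_0$, we obtain
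\[
0\leq\cF\leq\frac{\kappa^2H_I^2a^2}{4\pi^2}(N+3),\qquad
0\leq\cF'\leq\frac{\kappa^2H_I^2aa'}{2\pi^2}(N+3).
\]
Since $Qaa'=\kappa a'a''$ is a total derivative, it follows that
\[
0\leq\cE\leq\frac{\kappa^3H_I^2a'^2}{8\pi^2}(N+3).
\]
Using $a'^2=a^4H^2$ in (\ref{split}), we conclude that
\begin{equation}\label{high}
|\rho_>|\leq\frac{\kappa^3(N+3)}{4\pi^2}\,H_I^2H^2 .
\end{equation}
This holds however abrupt the transitions between eras are.

The term $\rho_2$ contains derivatives of $R$, so a bound on it needs a smoothness parameter. Let $b$ be such that
\[
|(a^2R)''|\leq12\,b\,H_I^2\,(a^2)''
\]
between $\eta_0$ and $\eta$. A de Sitter stage of rate $H_I$ has $b=1$. With $K=2\kappa bH_I^2$, integration from $\eta_0$ gives $|\partial_\eta^iQ|\leq K\partial_\eta^i(a^2)$ for $i=0,1,2$.

Let $\ell$ be the maximum of $|\ln(\mu/H)|$ on $[\eta_0,\eta]$. We write $\ln(a\mu y)=\ln(\cH y)+\ln(\mu/H)$ and split the integrals at $y=1/\cH$. This gives
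\begin{align*}
\int_0^\infty|Q'(\eta-y)\ln(a\mu y)|\,dy&\leq Ka^2(N+\ell+2),\\
\int_0^\infty|Q''(\eta-y)\ln(a\mu y)|\,dy&\leq2Kaa'(N+\ell+3).
\end{align*}
Now $8\pi^2F_1'=\int_0^\infty Q''(\eta-y)\ln(a\mu y)\,dy+\cH Q$. With $D=N+\ell+4$, equations (\ref{F1}) and (\ref{E2p}) give
\[
|F_1|\leq\frac{KDa^2}{8\pi^2},\qquad |F_1'|\leq\frac{KDaa'}{4\pi^2},\qquad |E_2|\leq\frac{\kappa KDa'^2}{16\pi^2}.
\]
Hence $|\rho_2|\leq\kappa KDH^2/4\pi^2$. Adding (\ref{high}), we arrive at
\begin{equation}\label{final}
|\rho-\rho_{\rm loc}|\leq\frac{(1-6\xi)^2(1+2b)(N+\ell+4)}{4\pi^2}\,H_I^2H^2 .
\end{equation}
The scale that multiplies $H^2$ is thus the inflationary rate, and no cutoff appears. This agrees with the behaviour found in \cite{GPP} for minimal coupling and sudden transitions between eras.

As an illustration take $H_I=2\times10^{-5}M_{\rm pl}$, $N\leq10^3$, $b\leq10$ and $\mu=10^2\,$GeV, so that $\ell\simeq101$ today. Then (\ref{final}) is less than $10^{-7}$ of the critical density $3H_0^2M_{\rm pl}^2$. For such histories the nonlocal vacuum energy of the field cannot account for dark energy.

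\section{Conclusion}

We have extended the second order calculation of \cite{YB} to a convergent expansion to all orders. Every ultraviolet finite order of the variance, of its time derivative and of the comoving energy has a nonnegative kernel. Different expansion histories can therefore be compared without solving for any mode function, and de Sitter spacetime gives the sharp bound at each order.

The sharpness refers to these three quantities separately. The energy density combines them with both signs, and we do not claim that (\ref{enclosure}) or (\ref{final}) is optimal. Condition (\ref{A}) excludes fields that are heavy in the infinite past. It also excludes the massless minimally coupled field with an infinite de Sitter past, whose variance is infrared divergent. The proof uses spatial homogeneity and a prescribed metric, so inhomogeneous backgrounds and backreaction remain to be studied.

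\end{document}
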